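\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title{A short proof of the classification of symplectic resolutions for imprimitive symplectic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bellamy and Schedler determined the symplectically irreducible and imprimitive groups $G<\Sp(V)$, other than the groups $K\rtimes S_2$ in dimension four, for which $V/G$ has a projective symplectic resolution. Their proof runs through Cohen's tables of quaternionic reflection groups. We give a short proof that uses no tables. Its main step is a single argument about a finite group acting on a tree of projective lines, which leads directly to the exceptional group of order $32$.
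\end{abstract}

\maketitle

\section{Introduction}

Let $(V,\omega)$ be a complex symplectic vector space and $G<\Sp(V)$ a finite group. The quotient $V/G$ seldom has a symplectic resolution, and the groups for which it does have been sought one family at a time. Verbitsky \cite{Ver} showed that $G$ must be generated by \emph{symplectic reflections}, that is, by elements $s$ with $\rk(1-s)=2$. Such groups were classified by Cohen \cite{Coh}. The complex reflection groups among them were treated in \cite{Gor,GK,Bel}. The imprimitive ones were treated by Bellamy and Schedler \cite{BS}, apart from one class in dimension four that was later settled by Yamagishi \cite{Yam}. In this paper we give a short proof of the theorem of Bellamy and Schedler.

The group $G$ is \emph{symplectically irreducible} if it preserves no symplectic subspace other than $0$ and $V$. It is \emph{symplectically imprimitive} if it permutes the summands of a decomposition of $V$ into two or more nonzero symplectic subspaces. The following examples will occur; in each, $K<\SL_2(\C)$ is finite.
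\begin{itemize}
\item The wreath product $K\wr S_n=K^n\rtimes S_n$, acting on $(\C^2)^n$.
\item The group $K\rtimes_\alpha S_2=\{(k,\alpha(k))\mid k\in K\}\rtimes S_2$, where $\alpha$ is an automorphism of $K$ with $\alpha^2=1$.
\item The group $Q_8\times_{\Z/2}D_8=\{(k,\pm k)\mid k\in Q_8\}\rtimes S_2$, where $Q_8$ is the quaternion group.
\item The group $G(m,m,n)=\{(k_1,\dots,k_n)\in K^n\mid k_1\cdots k_n=1\}\rtimes S_n$, where $K$ is cyclic of order $m$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $G<\Sp_{2n}(\C)$ be a finite, symplectically irreducible and imprimitive group. If $n=2$, suppose that $G$ is not conjugate to a group $K\rtimes_\alpha S_2$. Then $\C^{2n}/G$ has a projective symplectic resolution if and only if $G$ is conjugate to one of the following:
\begin{enumerate}[(a)]
\item a wreath product $K\wr S_n$;
\item the group $Q_8\times_{\Z/2}D_8$, with $n=2$;
\item the group $G(2,2,3)\cong S_4$, with $n=3$.
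\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{BS} with one correction. (We refer throughout to the 2013 preprint of that paper.) Case (c) is not listed there, but it has to be. The group $G(2,2,3)$ is the Weyl group of type $D_3=A_3$, so its quotient is resolved by a Hilbert scheme. It is symplectically irreducible because its proper nonzero subrepresentations have dimension three, and its order $24$ is not of the form $6|K|^3$.

\subsection{} We keep the starting point of \cite{BS}. One attaches to $G$ two groups $H\lhd K<\SL_2(\C)$ and lets $G/H^n$ act on $Y^n$, where $Y$ is the minimal resolution of $\C^2/H$. If $V/G$ has a projective symplectic resolution, then all stabilizers for this action are generated by symplectic reflections. Bellamy and Schedler look for a bad stabilizer in each row of Cohen's tables, using the McKay correspondence for $H$. They make a separate calculation for $H=\{\pm1\}$, reduce higher rank to rank two and one group of rank three by a theorem of Kaledin, and quote \cite{Bel} for complex reflection groups. Cohen's tables have since been found to be incomplete \cite{Wal,Tay}, and the argument was extended to the missing groups in \cite[Remark 4.1]{Thi}.

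Our contribution is to solve the condition on stabilizers directly, for all $n$ at once. The condition implies that the fixed points on $Y$ of any nontrivial element of $\Gamma=K/H$ lie in a single $\Gamma$-orbit. Hence $\Gamma$ acts freely on the nodes of the exceptional curve. A $2\times2$ determinant then shows that $\Gamma$ has order four. No vertex of a Dynkin diagram has four neighbours, so $H=\{\pm1\}$ and $K=Q_8$. This replaces \cite[\S\S3--7]{BS}. The use of fixed points in different orbits, and the triple of points that excludes $Q_8$ in higher rank, are taken from \cite[\S5 and \S7]{BS}.

We quote no classification of reflection groups or of their resolutions. The general theorems that we do use are stated in \S\ref{sec:facts} and \S\ref{sec:cherednik}.

\subsection{} Section two proves the condition on stabilizers, and section three constructs $H$ and $K$. The main argument, for $H\neq1$, is in section four. Section five deals with the groups $G(m,m,n)$, which are all that remains when $H=1$. Section six completes the proof and constructs the resolutions, and section seven contains two questions.

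\section{Symplectic resolutions and stabilizers}

\subsection{}\label{sec:facts} A resolution $X\to V/G$ is \emph{symplectic} if $\omega$ extends from the smooth locus of $V/G$ to a symplectic form on $X$. A \emph{terminalization} of a variety is a crepant projective birational morphism to it from a $\Q$-factorial variety with terminal singularities. We use four general facts.
\begin{enumerate}[(F1)]
\item A resolution of $V/G$ is symplectic if and only if it is crepant. Such a resolution is semismall; in particular, a closed subset of codimension at least four has preimage of codimension at least two. If one exists, $G$ is generated by symplectic reflections \cite[\S\S2--3]{Ver}.
\item Every quasi-projective variety with canonical singularities has a terminalization \cite[Corollary 1.4.3]{BCHM}.
\item If one terminalization of an affine symplectic variety, such as $V/G$, is smooth, then all of them are smooth \cite[Corollary 31]{Nam}.
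\item A resolution of a normal analytic space with quotient singularities induces an isomorphism of fundamental groups \cite[Theorem 7.8]{Kol}.
\end{enumerate}

\subsection{} The next proposition is the form in which we need the criterion of \cite[\S2]{BS}. The second half of its proof is Verbitsky's covering argument \cite[\S4]{Ver}, applied locally.

\begin{proposition}\label{prop:stab}
Let $N\lhd G$, and let $M\to V/N$ be a projective symplectic resolution to which the action of $Q=G/N$ lifts. Suppose that $V/G$ has a projective symplectic resolution. Then, for every $p\in M$, the stabilizer $Q_p$ is generated by elements acting on $T_pM$ as symplectic reflections.
\end{proposition}

\begin{proof}
The group $Q$ acts faithfully on $M$ and preserves its symplectic form. So $M/Q$ has canonical singularities, and the projective birational morphism $M/Q\to V/G$ is crepant. Choose a terminalization $\rho:Z\to M/Q$. Then $Z\to V/G$ is also a terminalization, so by (F3) it is a symplectic resolution. Let $F\subset M/Q$ be the image of all components of codimension at least four of fixed loci of elements of $Q$. Applying (F1) to $Z\to V/G$ shows that $\rho^{-1}(F)$ has codimension at least two.

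Let $P=Q_p$, and let $P_0\lhd P$ be generated by the reflections in $P$. Choose a small ball $D$ about $p$ on which $P$ acts linearly, so that $U=D/P$ is a contractible open subset of $M/Q$. By (F4), the manifold $\rho^{-1}(U)$ is simply connected, and hence so is $\rho^{-1}(U\setminus F)$. Elements of $P\setminus P_0$ have fixed loci of codimension at least four in $D$. Therefore $D/P_0\to U$ is an unramified covering of degree $[P:P_0]$ over $U\setminus F$, and its pullback to $\rho^{-1}(U\setminus F)$ is trivial. But $D/P_0$ is irreducible, so the covering is connected over the dense open set where $\rho$ is an isomorphism. Thus $P=P_0$.
\end{proof}

\section{Imprimitive reflection groups}

\subsection{} We begin with a piece of linear algebra that will be applied both to $V$ and to tangent spaces.

\begin{lemma}\label{lem:refl}
Let $W=W_1\oplus\dots\oplus W_r$ be an orthogonal sum of nonzero symplectic spaces, and $s$ a symplectic reflection of finite order that permutes the summands. Then either $s$ is the identity on all summands but one, or $s$ is an involution that interchanges two summands of dimension two and is the identity on the others.
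\end{lemma}

\begin{proof}
If $s$ preserves every summand, then each summand on which it is nontrivial contributes at least two to $\rk(1-s)$, so there is only one. Suppose that $sW_i=W_j$ with $j\ne i$. Then $1-s$ is injective on $W_i$. So $\dim W_i=2$, and
\[
(1-s)W=\{w-sw\mid w\in W_i\}\subset W_i\oplus W_j .
\]
This inclusion forces $s$ to be the identity on all other summands, and hence $sW_j=W_i$. Finally, $(1-s^2)W_i\subset W_i\cap(1-s)W=0$, so $s^2=1$.
\end{proof}

\subsection{} The following is the elementary part of \cite[Theorems 2.2 and 2.9]{Coh}.

\begin{proposition}\label{prop:structure}
Let $G<\Sp_{2n}(\C)$ be finite, symplectically irreducible and imprimitive, and generated by symplectic reflections. After conjugating $G$, there are finite groups $H\lhd K<\SL_2(\C)$ such that
\begin{enumerate}[(i)]
\item $H\wr S_n\le G\le K\wr S_n$;
\item $(k,1,\dots,1)\in G$ if and only if $k\in H$;
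\item for each $k\in K$ there is $k^*\in K$ with $(k,k^*,1,\dots,1)\in G$.
\end{enumerate}
If $H=1$, then $G=K\rtimes_\alpha S_2$ when $n=2$, and $G=G(m,m,n)$ with $m\ge2$ when $n\ge3$.
\end{proposition}

\begin{proof}
Let $G$ permute the symplectic summands of $V=\bigoplus V_i$. We may take them to be orthogonal. Indeed, the invariant form $\bigoplus\omega|_{V_i}$ equals $\omega(A\,\cdot,\cdot)$ for an invertible self-adjoint $A$ commuting with $G$, and we may replace $V_i$ by $BV_i$, where $B$ is a polynomial in $A$ with $B^2=A$.

By irreducibility, $G$ is transitive on the summands. By Lemma \ref{lem:refl}, they have dimension two and the image of $G$ in $S_n$ is generated by transpositions. So this image is $S_n$, and for each $j>1$ some reflection in $G$ interchanges $V_1$ and $V_j$. Use it to identify $V_j$ with $V_1=\C^2$. Then $S_n\le G\le\SL_2(\C)\wr S_n$.

Let $H$ be the group of $h$ with $(h,1,\dots,1)\in G$. Let $K$ be the group of $k$ with $(k,k^*,1,\dots,1)\in G$ for some $k^*\in\SL_2(\C)$. Then $H\lhd K$. By Lemma \ref{lem:refl}, every reflection in $G$ is $S_n$-conjugate to some $(h,1,\dots,1)$ with $h\in H$, or to some $(k,k^{-1},1,\dots,1)\cdot(1\,2)$ with $k\in K$. So $G\le K\wr S_n$, and (i)--(iii) follow.

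Suppose that $H=1$. If $n=2$, then $G\cap K^2$ is the graph of a homomorphism $\alpha:K\to K$. This graph is $S_2$-stable, so $\alpha^2=1$. If $n\ge3$, the commutator of $(k,k^*,1,\dots,1)$ and $(l,1,l^*,1,\dots,1)$ is $([k,l],1,\dots,1)$. So $K$ is abelian, hence cyclic, and its order $m$ is at least two by irreducibility. The product of the entries is a homomorphism $K\wr S_n\to K$ that kills the reflections in $G$. Thus $G\le G(m,m,n)$ and $k^*=k^{-1}$, which gives equality.
\end{proof}

\section{The action of $\Gamma$ on the minimal resolution}\label{sec:main}

In this section $G$, $H$ and $K$ are as in Proposition \ref{prop:structure}. We assume that $1\ne H\ne K$ and that $V/G$ has a projective symplectic resolution.

\subsection{}\label{sec:Y} Let $Y$ be the minimal resolution of $\C^2/H$, and $E\subset Y$ the exceptional curve. The components of $E$ are projective lines, and we call their points of intersection \emph{nodes}. The dual graph of $E$ is a Dynkin diagram, so it is a tree in which each vertex has at most three neighbours. It has a single vertex only when $H=\{\pm1\}$.

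The group $\Gamma=K/H$ acts faithfully and symplectically on $Y$. Recall that an automorphism of finite order of a connected complex manifold is trivial if its derivative at some fixed point is trivial. We need two remarks.
\begin{enumerate}[(Y1)]
\item If $\gamma\in\Gamma$ preserves a component $C$ of $E$ and fixes $y\in C$, write $\lambda_y(\gamma)$ for its eigenvalue on $T_yC$. Its eigenvalues on $T_yY$ are $\lambda_y(\gamma)^{\pm1}$, so $\lambda_y(\gamma)=1$ only if $\gamma=1$. Hence an element $\gamma\ne1$ preserving $C$ has exactly two fixed points $y,y'$ on $C\cong\PP^1$, and $\lambda_{y'}(\gamma)=\lambda_y(\gamma)^{-1}$.
\item The centre of a finite tree is a vertex or an edge. So $\Gamma$ preserves a component of $E$ or fixes a node. In either case, every element of $\Gamma$ has a fixed point in $Y$.
\end{enumerate}

\subsection{} The group $Q=G/H^n\le\Gamma\wr S_n$ acts on $Y^n$, which is a projective symplectic resolution of $V/H^n$. By Proposition \ref{prop:structure}(ii), no element of $Q\cap\Gamma^n$ has exactly one nontrivial entry. By (iii), each $\gamma\ne1$ in $\Gamma$ therefore has a partner $\gamma^*\ne1$ with
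\[
b_\gamma:=(\gamma,\gamma^*,1,\dots,1)\in Q .
\]
An \emph{exchange} is an involution in $Q$ that interchanges two factors of $Y^n$ and acts trivially on the rest.

\begin{lemma}\label{lem:exchange}
The stabilizer in $Q$ of any point $p=(y_1,\dots,y_n)$ is generated by exchanges. In particular, it is trivial if the $y_i$ lie in distinct $\Gamma$-orbits.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:stab}, $Q_p$ is generated by elements that act as reflections on $\bigoplus T_{y_i}Y$. Apply Lemma \ref{lem:refl} to such an element. In the first case it would lie in $\Gamma^n$ and have exactly one nontrivial entry, which is impossible. In the second case it is an exchange. Finally, if an exchange of the factors $i$ and $j$ fixes $p$, then $y_j\in\Gamma y_i$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\gamma\ne1$ fix $y\in Y$, and let $\gamma^*$ fix $z\in Y$.
\begin{enumerate}[(a)]
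\item We have $y\in\Gamma z$. Consequently, all fixed points of $\gamma$ lie in one $\Gamma$-orbit.
\item If $y$ and $z$ lie on a $\Gamma$-stable component $C$ of $E$, then $\lambda_y(\gamma)\lambda_z(\gamma^*)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=(y,z,y_3,\dots,y_n)$, where $y_3,\dots,y_n$ lie in distinct orbits that contain neither $y$ nor $z$. Then $b_\gamma\ne1$ fixes $p$, so $y\in\Gamma z$ by Lemma \ref{lem:exchange}. A fixed point $z$ of $\gamma^*$ exists by (Y2), and (a) follows.

Every exchange fixing $p$ interchanges the first two factors. As $b_\gamma$ does not interchange them, it is a product of an even number of such exchanges. In the situation of (b), each of these acts on $T_yC\oplus T_zC$ as an involution interchanging the two lines, and so with determinant $-1$. Hence the determinant $\lambda_y(\gamma)\lambda_z(\gamma^*)$ of $b_\gamma$ on this plane is $1$.
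\end{proof}

\subsection{} These two lemmas determine the group.

\begin{theorem}\label{thm:H}
Under the assumptions of this section, $n=2$ and $G$ is conjugate to $Q_8\times_{\Z/2}D_8$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\Gamma$ acts freely on the set of nodes.} Suppose that $\gamma\ne1$ fixes a node. If it interchanges the two components through this node, then its derivative is antidiagonal of determinant one, and $\gamma^2$ has derivative $-1$. Replacing $\gamma$ by $\gamma^2$ if necessary, we may assume that it preserves both components. By (Y1) it has a second fixed point on one of them. If this point is a node, then $\gamma$ preserves the next component, and we repeat. Since the dual graph is a finite tree, we reach a fixed point that is not a node. So $\gamma$ has fixed points in two different orbits, contrary to Lemma \ref{lem:pair}(a).

\emph{Step 2: $\Gamma\cong(\Z/2)^2$.} By Step 1 and (Y2), $\Gamma$ preserves a component $C$. Let $\gamma\ne1$ have fixed points $y,y'$ on $C$, and let $z\in C$ be fixed by $\gamma^*$. Lemma \ref{lem:pair}(b) and (Y1) give
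\[
\lambda_y(\gamma)=\lambda_z(\gamma^*)^{-1}=\lambda_{y'}(\gamma)=\lambda_y(\gamma)^{-1},
\]
so $\gamma^2=1$. Thus $\Gamma$ has exponent two and is abelian. It therefore preserves $\{y,y'\}$, which is a single orbit by Lemma \ref{lem:pair}(a). The stabilizer of $y$ embeds in $\C^\times$ by $\lambda_y$, so it equals $\langle\gamma\rangle$. Hence $|\Gamma|=4$. We have also shown that the fixed points on $C$ of the three involutions form three distinct orbits.

\emph{Step 3: $H=\{\pm1\}$ and $K=Q_8$.} There are at most three nodes on $C$, and a group of order four permutes them freely. So there are none, $E=C$, and $H=\{\pm1\}$. Then $K$ is a noncyclic subgroup of order eight in $\SL_2(\C)$, hence conjugate to $Q_8$.

\emph{Step 4: $n=2$.} Let $\gamma_1,\gamma_2,\gamma_3$ be the involutions in $\Gamma$, and let $y_i\in C$ be fixed by $\gamma_i$. The $y_i$ lie in distinct orbits, so $\gamma_i^*=\gamma_i$ by Lemma \ref{lem:pair}(a). If $n\ge3$, then $Q$ contains
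\[
(\gamma_1,1,\gamma_1,1,\dots,1)\cdot(1,\gamma_2,\gamma_2,1,\dots,1)=(\gamma_1,\gamma_2,\gamma_3,1,\dots,1).
\]
This element fixes $(y_1,\dots,y_n)$ for any $y_4,\dots,y_n$. Choosing these in further distinct orbits contradicts Lemma \ref{lem:exchange}. So $n=2$ and $Q\cap\Gamma^2$ is the diagonal, which means that $G=\{(k,\pm k)\mid k\in Q_8\}\rtimes S_2$.
\end{proof}

\begin{remark}
It matters in Step 2 that both fixed points of $\gamma$ are used. At one of them alone, the stabilizer can be a dihedral group $G(m,m,2)$. For $m=3,4$ these are the Weyl groups of types $A_2$ and $B_2$, whose quotients do have symplectic resolutions. The calculation for $H=\{\pm1\}$ in \cite[\S5]{BS} overlooks these two values.
\end{remark}

\section{The groups $G(m,m,n)$}\label{sec:cherednik}

\subsection{} The following result is a special case of \cite{Bel}, which is quoted in \cite{BS} for all complex reflection groups. A reader willing to do the same may skip the proof. We include it so that no case of Theorem \ref{thm:main} rests on an earlier classification.

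\begin{proposition}\label{prop:Gmmn}
Let $G=G(m,m,n)$ with $m\ge2$, $n\ge3$ and $(m,n)\ne(2,3)$. Then $\C^{2n}/G$ has no projective symplectic resolution.
\end{proposition}

Write $V=\h\oplus\h^*$, where $\h$ has basis $\xi_1,\dots,\xi_n$ with dual basis $x_1,\dots,x_n$, and $G$ acts by monomial matrices. As $n\ge3$, the reflections form one conjugacy class. For $c\in\C$, the rational Cherednik algebra $\mathsf H_c$ at $t=0$ is the quotient of $T(V)\rtimes G$ by the relations
\[
[x,x']=[\xi,\xi']=0,\qquad[\xi,x]=c\sum_s\langle\xi,x-s(x)\rangle\,s\qquad(x,x'\in\h^*,\ \xi,\xi'\in\h),
\]
where $s$ runs over the reflections. It is graded, with $\h^*$, $G$ and $\h$ in degrees $1$, $0$ and $-1$. For an irreducible $G$-module $\tau$, let $\Delta(\tau)=\C[\h]\otimes\tau$ be the $\mathsf H_c$-module induced from $\tau$, with $\h$ acting on $\tau$ by zero. We use two facts.
\begin{enumerate}[(C1)]
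\item The module $\Delta(\tau)$ has a graded quotient $L(\tau)$ that is simple and finite-dimensional, and $L(\sigma)\cong L(\tau)$ only if $\sigma\cong\tau$ \cite[Proposition 4.3]{Gor}.
\item If $V/G$ has a projective symplectic resolution, then for generic $c$ the centre of $\mathsf H_c$ has smooth spectrum \cite[Corollary 1.21]{GK}. In that case simple $\mathsf H_c$-modules are determined by their central characters \cite[Theorem 1.7]{EG}.
\end{enumerate}
The idea of contradicting (C2) by means of the modules $L(\tau)$ is Gordon's \cite{Gor}. Their central characters are compared in general in \cite{Bel2}; we need only one coincidence, which can be seen by hand.

\begin{proof}[Proof of Proposition \ref{prop:Gmmn}]
A central element of nonzero degree acts by zero on every $L(\tau)$. A central element of degree zero acts by a scalar on $\Delta(\tau)$, by Schur's lemma. So if there is a nonzero homomorphism $\Delta(\sigma)\to\Delta(\tau)$, then $L(\sigma)$ and $L(\tau)$ have the same central character. By (C1) and (C2), it suffices to find such a homomorphism with $\sigma\not\cong\tau$, for every $c$.

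For $j>1$ and $\zeta^m=1$, let $s_{j,\zeta}$ be the reflection taking $x_1$ to $\zeta x_j$. These are all the reflections that move $x_1$, so
\[
[\xi_1,x_1]=c\sum_{j>1}\sum_\zeta s_{j,\zeta},\qquad[\xi_j,x_1]=-c\sum_\zeta\zeta\,s_{j,\zeta}\quad(j>1).
\]
We choose $\tau$ and a nonzero $u\in\tau$ killed by all of these elements.
\begin{itemize}
\item If $m\ge3$, take $\tau=\h^*$ and $u=x_1$. This works because $\sum\zeta=\sum\zeta^2=0$.
\item If $m=2$ and $n\ge4$, let $\tau$ be pulled back from the irreducible $S_n$-module of shape $(n-2,2)$. Then $[\xi_j,x_1]$ acts by zero for $j>1$, and $[\xi_1,x_1]$ acts by a multiple of the Jucys--Murphy element $\sum_{j>1}(1\,j)$. The eigenvalues of the latter are the contents of the removable boxes \cite{OV}. The box $(2,2)$ has content zero, so we may take $u$ in the kernel.
\end{itemize}
In both cases $w=x_1\otimes u\in\Delta(\tau)$ is killed by $\h$, and hence so is the $G$-module that it spans.

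Consider the diagonal subgroup of $G$, acting by $x_i\mapsto t_ix_i$ with $t_i^m=t_1\cdots t_n=1$. In the first case $w$ has weight $t_1^2$, and $\tau$ has weights $t_1,\dots,t_n$. In the second case $w$ has weight $t_1$, and the action on $\tau$ is trivial. Since $n\ge3$, any two of the $t_i$ can be chosen independently, so the weight of $w$ does not occur in $\tau$. The $G$-span of $w$ thus contains an irreducible $\sigma\not\cong\tau$, and its inclusion induces the required homomorphism.
\end{proof}

\section{Proof of the main theorem}

\subsection{Necessity} Let $G$ be as in Theorem \ref{thm:main}, and suppose that $\C^{2n}/G$ has a projective symplectic resolution. By (F1), Proposition \ref{prop:structure} applies. If $H=K$, then $G=K\wr S_n$. If $1\ne H\ne K$, then $G$ is conjugate to $Q_8\times_{\Z/2}D_8$ by Theorem \ref{thm:H}. If $H=1$, then the hypothesis excludes $n=2$. So $G=G(m,m,n)$ with $m\ge2$ and $n\ge3$, and Proposition \ref{prop:Gmmn} gives $G=G(2,2,3)$.

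\subsection{Existence} For a smooth symplectic surface $S$, the Hilbert--Chow morphism $\Hilb^nS\to S^n/S_n$ is a projective symplectic resolution \cite[Chapter 1]{Nak}. Taking for $S$ the minimal resolution of $\C^2/K$ gives case (a). In case (c), the representation is that of $S_4$ on $\{(v_i)\in(\C^2)^4\mid\sum v_i=0\}$. Its quotient is resolved by the zero fibre of the centre of mass map $\Hilb^4\C^2\to\C^2$.

Case (b) is the main result of \cite{BS1}, and explicit resolutions are constructed in \cite{DW}. One can also be read off from $Y^2/Q$, in the manner of Fujiki's quotients of squares of compact surfaces \cite{Fuj}. Here $H=\{\pm1\}$, $\Gamma=Q_8/H$ and $Q=\{(\gamma,\gamma)\}\times S_2$. The group $\Gamma$ acts freely on $Y\setminus E$. Each $\gamma\ne1$ has two fixed points on $E\cong\PP^1$, and by (Y1) the other two involutions interchange them. The remaining elements of $Q$ are the four exchanges $r_\delta(y,z)=(\delta z,\delta y)$, for $\delta\in\Gamma$. Each fixes a $Q$-stable surface, whose image in $Y^2/Q$ we call $\Sigma_\delta$.

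If $(y,z)$ is fixed by $(\gamma,\gamma)\ne1$, then $z=\delta y$ for some $\delta$, and the stabilizer is $\{1,(\gamma,\gamma),r_\delta,r_{\delta\gamma}\}$. Since $(\gamma,\gamma)$ acts on the tangent space as $-1$, the two exchanges fix complementary planes. Every other nontrivial stabilizer is generated by a single exchange. So near a singular point, $Y^2/Q$ is analytically isomorphic to $(\C^2/{\pm1})\times\C^2$ or to $(\C^2/{\pm1})^2$, and the $\Sigma_\delta$ through that point are the components of the singular locus. The blow-up of the product of the ideals of the four reduced surfaces $\Sigma_\delta$ is therefore locally $T^*\PP^1\times\C^2$ or $T^*\PP^1\times T^*\PP^1$. It is a projective crepant resolution of $Y^2/Q$, and hence of $\C^4/G$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Questions}

The argument of section \ref{sec:main} needs the curve $E$, so it says nothing about the groups excluded from Theorem \ref{thm:main}. It also needs projectivity, in order to apply (F3).

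\begin{question}
Is there an equally short proof of Yamagishi's result \cite{Yam} for the groups $K\rtimes_\alpha S_2$?
\end{question}

\begin{question}
Does Proposition \ref{prop:stab} remain true if $V/G$ is only assumed to have a proper symplectic resolution? If so, Theorem \ref{thm:H} would hold for such resolutions with the same proof.
\end{question}

\end{document}
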